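# Hyperbolic Spines and Cellular Compactifications of Moduli Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Zúñiga's two spaces of semistable ribbon graphs are homeomorphic to compactified decorated moduli spaces. The statement needs a correction, because the maps originally proposed are discontinuous. Once Strebel differentials are replaced by hyperbolic spines, one application of the implicit function theorem controls every degeneration.

## 1. Introduction

Fix a genus $g$ and a nonempty finite set $P$ with $2g-2+|P|>0$; we omit both from the notation. Let $\mathcal M$ be the moduli space of $P$-labeled Riemann surfaces, $\overline{\mathcal M}$ its Deligne–Mumford compactification, and $\underline{\mathcal M}$ the real oriented blowup of $\overline{\mathcal M}$ along its boundary. Let $\Delta_P$ be the closed simplex on $P$.

The product $\mathcal M\times\Delta_P$ is homeomorphic to the space $\mathcal M^{comb}$ of metric ribbon graphs of total length one. Building on Looijenga [Lo], Zúñiga [Z] compactifies each side in two ways. His main theorems [Z, 5.14 and 5.18] assert that Strebel's construction extends to homeomorphisms $\underline{\mathcal M}^{comb}\to\underline{\mathcal M}^{dec}$ and $\overline{\mathcal M}^{comb}\to\overline{\mathcal M}^{dec}$.

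Taken literally, these assertions are false. Example 5.1 shows that both maps are discontinuous for the sphere with five labels. It also contradicts the continuity statement on which their proof rests, in the form quoted in [Z] from [Lo, 11.5]. We use instead the hyperbolic homeomorphism $\Psi:\mathcal M^{comb}\to\mathcal M\times\Delta_P$ of Bowditch–Epstein [BE] and Penner [P1], and prove the following for all $g$ and $P$.

**Theorem 5.6.** *Applying $\Psi$ to each component gives a homeomorphism $\overline\Psi:\overline{\mathcal M}^{comb}\to\overline{\mathcal M}^{dec}$, where convergence in the target is given by Definition 3.2.*

**Theorem 5.7.** *There are homeomorphisms $\underline{\mathcal M}^{comb}\cong\underline{\mathcal M}\times\Delta_P\cong\underline{\mathcal M}^{dec}$. The first can be made to agree with $\Psi$ on any given compact subset of $\mathcal M^{comb}$.*

In Theorem 5.7 the spaces are those of [Z], and only the map changes. Theorem 5.6 involves a second change. Limiting decorations are computed from weighted squares of geodesic lengths, whereas [Z] uses the lengths themselves. We do not prove that the two rules give homeomorphic spaces, and we do not discuss the conical singularities or homotopy type of $\overline{\mathcal M}^{dec}$.

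The closest earlier work is by McShane–Penner [MP] and LaFountain–Penner [LP]. They determine which curves are pinched when Penner's coordinates degenerate, and [LP] builds a cell decomposition of a decorated augmented Teichmüller space. Our additional step is to show that the rescaled hyperbolic data are *analytic up to the boundary* of each cell. This gives continuity, the limiting decorations and a collar together. The blown-up cells go back to [Lo]. The equations we solve are Penner's, and a convexity argument for them appears in Guo–Luo [GL]. We quote only the spine theorem for smooth surfaces and the two standard facts that open the next section.

## 2. Blowups and Collars

First, $\overline{\mathcal M}$ is the quotient of augmented Teichmüller space [Ab, HK]. There, marked hyperbolic surfaces converge to a stable curve when the pinched geodesics have lengths tending to zero and the holonomy of each complementary component converges, up to conjugation, to that of the limit. The other simple closed geodesics then have lengths bounded below. The **systole**, which we truncate at $1$, is continuous on $\overline{\mathcal M}$ and vanishes exactly on singular curves.

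Second, Fenchel–Nielsen coordinates make $\underline{\mathcal M}$ a compact smooth orbifold with corners. Its boundary coordinates are the lengths $\ell_\gamma$ of the pinched geodesics ([Iv], [ACG, Chapter XV]).

**Lemma 2.1.** *Let $X$ be a compact orbifold with corners, and let $\rho:X\to[0,\infty)$ be continuous, with zero set $B$ a union of boundary hypersurfaces. Let $V$ be a Lipschitz vector field, strictly inward along these hypersurfaces and tangent to the others. Suppose that near $B$ the function $\rho$ strictly increases along trajectories. For small $\epsilon$, move each point with $\rho=r\le2\epsilon$ along its trajectory to the level $\epsilon+r/2$, and fix all other points. This is a homeomorphism $X\to\{\rho\ge\epsilon\}$.*

*Proof.* Choose $\epsilon$ so that monotonicity holds on $N=\{\rho\le3\epsilon\}$. No trajectory stays in $N$ for infinite forward or backward time, since $\rho$ would be constant on its limit set. So each point of $N$ lies on a unique arc of trajectory along which $\rho$ climbs from $0$ to $3\epsilon$. By strict monotonicity, the point at level $r$ on the arc from $b\in B$ depends continuously on $(b,r)$. This gives a continuous bijection $B\times[0,2\epsilon]\to\{\rho\le2\epsilon\}$, which is a homeomorphism by compactness. Our map reparametrizes the second factor. ∎

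**Corollary 2.2.**

1. *For small $\epsilon$, the space $\underline{\mathcal M}$ is homeomorphic to the locus $\mathcal M^{\ge\epsilon}$ of systole at least $\epsilon$, by a map fixing $\mathcal M^{\ge2\epsilon}$.*
2. *Every iterated real oriented blowup of $\underline{\mathcal M}\times\Delta_P$ along boundary faces is homeomorphic to $\underline{\mathcal M}\times\Delta_P$.*

*Proof.* On each space, choose a smooth inward field by a partition of unity. For (1), let $\rho$ be the systole. Near a boundary point it is the minimum of the boundary coordinates, so it increases.

For (2), choose $\rho$ on $\underline{\mathcal M}\times\Delta_P$ to be locally the product of the boundary coordinates times a positive smooth function. On the blowup, $\rho$ is locally a product of positive powers of the boundary coordinates times a positive smooth function. Thus $V\log\rho\to+\infty$ at the boundary of either space, and both are homeomorphic to $\{\rho\ge\epsilon\}$. ∎

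## 3. Decorated Surfaces

### 3.1. Compactifications

A **node** is one of the two preimages of a double point in the normalization. A **semistable sphere** is a rational component with two nodes and no labels.

**Definition 3.1.** A **decorated semistable surface** is a connected $P$-labeled nodal curve $C$ of genus $g$, each component stable or a semistable sphere, with two further data. A function $\operatorname{ord}$ maps the components onto some $\{0,\dots,m\}$, and a function $\lambda\ge0$ is given on the labels and nodes. We require that:

- at each double point exactly one node has $\lambda>0$, and its order is strictly greater than that of the other;
- every component has a point with $\lambda>0$;
- the two nodes of a semistable sphere have equal $\lambda$;
- the values of $\lambda$ in each order sum to one.

The isomorphism classes form the set $\overline{\mathcal M}^{dec}$. Adding tangent directions at the double points gives $\underline{\mathcal M}^{dec}$. In [Z, §3.2] the topology of the latter is *defined* to be that of an iterated blowup of $\underline{\mathcal M}\times\Delta_P$ along boundary faces, so Corollary 2.2(2) applies to it.

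### 3.2. Limits

Give each stable component its complete hyperbolic metric, and draw a horocycle of length $2\lambda(p)$ about each label or node with $\lambda(p)>0$. For a node $n$ with $\lambda(n)=0$, put $\kappa(n)=e^d$, where $d$ is the least signed distance to these horocycles from the horocycle of length one about $n$.

**Definition 3.2.** A sequence $(X_\nu,\lambda_\nu)$ in $\mathcal M\times\Delta_P$ **tends to** $(C,\lambda,\operatorname{ord})$ if there are markings and positive scales $s_0=1,s_1,\dots,s_m$, depending on $\nu$ and with $s_k/s_{k-1}\to0$, such that:

1. $X_\nu$ converges to the stabilization of $C$;
2. $\lambda_\nu(p)/s_{\operatorname{ord}p}\to\lambda(p)$ for every $p\in P$;
3. every pinched geodesic $\gamma$ satisfies
$$\frac{\ell_\gamma^2}{8}\sum_n\frac{s_{\operatorname{ord}n}}{\kappa(n)}\ \sim\ \lambda(n^+)\,s_{\operatorname{ord}n^+}.\tag{1}$$

Here $n^+$ is a node over $\gamma$ with $\lambda>0$, and $n$ runs over the nodes over $\gamma$ with $\lambda=0$. The sum has two terms if $\gamma$ becomes a semistable sphere, and one otherwise.

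**Lemma 3.3.** *A sequence tends to at most one point.*

*Proof.* Given two limits, pass to a subsequence on which the markings identify their stabilizations by a fixed isomorphism. Suppose the limits agree in orders below $k$, with asymptotic scales there.

Make the following list. Enter $\lambda_\nu(p)$ for each label of order at least $k$. For each $\gamma$ with $\operatorname{ord}n^+\ge k$, keep only the terms of order below $k$ on the left of (1), and enter the result as many times as there are terms kept. Up to asymptotic equivalence, the list is the same for both limits.

The omitted terms are negligible beside those kept. Hence each entry divided by $s_k$ converges to the corresponding decoration if that has order $k$, and to zero otherwise. Every positive decoration of order $k$ occurs exactly once, so the sum of the list is asymptotic to $s_k$. The list therefore determines $s_k$ and the components and decorations of order $k$. Semistable spheres correspond to repeated entries with positive limit. ∎

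## 4. Semistable Ribbon Graphs

### 4.1. Closed Cells

Let $\Gamma$ be a connected ribbon graph of genus $g$ with edge set $E$. It is **$P$-labeled** if $P$ labels all its boundary cycles, also called **cusps**, and some vertices, including all those of valence at most two. A **boundary circle** is a boundary cycle that is an embedded circle without labeled vertices.

We identify edge sets with subgraphs. A nonempty set is **semistable** if its univalent vertices are labeled and none of its components is a boundary circle. Unions of semistable sets are semistable. A set is **negligible** if it contains no semistable set.

A negligible set $D$ can be collapsed, each boundary circle in it becoming a labeled vertex. The semistable sets of $\Gamma/D$ are exactly the sets $Y\setminus D$ with $Y$ semistable in $\Gamma$. Indeed, collapsing preserves the two defining conditions. Conversely, a semistable $Y'$ lifts to $Y'\cup D$, from which one prunes unlabeled leaves and isolated boundary circles.

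Write $w(Y)$ for the total length of $Y$ in a metric $w$. Let $K_\Gamma$ be the closure of the image of the positive metrics under
$$w\longmapsto\big(w|_Y/w(Y)\big)_Y\in\prod_{Y\text{ semistable}}\Delta_Y .$$
A point $\omega=(\omega_Y)$ of $K_\Gamma$ determines a **semistable sequence** $E=Z_0\supsetneq\dots\supsetneq Z_m\supsetneq Z_{m+1}=\varnothing$. Put $l_k=\omega_{Z_k}$, and let $Z_{k+1}$ be the union of the semistable subsets of $Z_k$ on which $l_k$ vanishes. The edges of $L_k=Z_k\setminus Z_{k+1}$ have **level** $k$. Define
$$s_k=w(L_k),\qquad t_k=s_k/s_{k-1},\qquad u_e=w_e/s_k\quad(e\in L_k).$$
When using these functions we rescale $w$ so that $s_0=1$.

**Lemma 4.1.** *$K_\Gamma$ is a compact manifold with corners, and $(t,u)\in[0,\infty)^m\times\prod_k\Delta_{L_k}$ is an analytic chart near $\omega=(0,l)$.*

*Proof.* Near $\omega$, the functions $t$ and $u$ are analytic in the coordinates indexed by the $Z_k$. Conversely, let $Y$ be semistable, and let $k$ be the least level of its edges. Then $l_k(Y)>0$ by the definition of $Z_{k+1}$. So $w|_Y/w(Y)$ is analytic in $(t,u)$ near $(0,l)$. ∎

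The same inequality shows that $D=\{e:u_e=0\}$ is negligible. By the description of the semistable sets of $\Gamma/D$, the corresponding face of $K_\Gamma$ is $K_{\Gamma/D}$.

Gluing the $K_\Gamma$ along these faces and by isomorphisms gives $\underline{\mathcal M}^{comb}$. As in [Z, §5.1], its points are the classes of triples $(\Gamma,Z_\bullet,l_\bullet)$ with $l_k$ a positive metric of length one on $L_k$. It is covered by finitely many $K_\Gamma$ with $\Gamma$ trivalent and without labeled vertices.

### 4.2. The Graph of a Sequence

Such a triple determines graphs $G_0,\dots,G_m$. To form $G_k$, delete $Z_{k+1}$ from $Z_k$. The half-edges of $L_k$ entering one boundary cycle of $Z_{k+1}$ are joined, in their cyclic order, at a new vertex called a **vertex-node**. That boundary cycle is a cusp of exactly one later $G_j$, and is the associated **cusp-node**. Finally, erase the bivalent vertices that are neither labeled nor nodes. A circle left without vertices is a **semistable circle**. Write $G(\omega)$ for the result.

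In general, a **metric semistable ribbon graph** is a collection of semistable circles and metric ribbon graphs labeled by points of $P$ and by nodes. Its components have orders filling some $\{0,\dots,m\}$, with total length one in each order. Both cusps of a semistable circle are nodes. The nodes are paired, each pair consisting of a cusp and a vertex of lower order, and the resulting nodal surface is connected of genus $g$.

Every such graph is some $G(\omega)$. Work downwards from the highest order, attaching the half-edges of each vertex-node, in cyclic order, along the associated boundary cycle. The stage reached at order $k$ is $Z_k$. The set $\overline{\mathcal M}^{comb}$ of isomorphism classes carries the quotient topology from $\underline{\mathcal M}^{comb}$.

**Lemma 4.2.** *$\overline{\mathcal M}^{comb}$ is compact and metrizable.*

*Proof.* We show that the relation $G(\omega)\cong G(\omega')$ on $\coprod K_\Gamma$ is closed. Let $\omega_\nu\to\omega$. Pass to a subsequence and to a face so that all $\omega_\nu$ have the same sequence $Z_\bullet$ and positive metrics. Then the $G(\omega_\nu)$ are metrics on a single graph $G$, and it suffices to recover $G(\omega)$ from these metrics alone.

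The semistable sets $Y$ with $Z_{k+1}\subsetneq Y\subset Z_k$ correspond to the semistable sets of $G_k$. Here vertex-nodes count as labeled, and only cusps in $P$ count as boundary circles. By Lemma 4.1 the sequence of $\omega$ refines $Z_\bullet$. Its terms between $Z_k$ and $Z_{k+1}$, and the lengths they give to the edges of $G_k$, thus come from applying §4.1 to the metrics on $G_k$. The corresponding components of $G(\omega)$ come from applying the construction above to $G_k$, with its nodes carried along as labels. ∎

### 4.3. An Inward Field

For semistable $Z\ne E$, put
$$V_Z=\sum_{e\in Z}w_e\frac{\partial}{\partial w_e},\qquad g_Z=\min_{Y\not\subset Z}\frac{w(Y)}{w(Z)},$$
where $Y$ runs over semistable sets. On metrics up to scale, define $V=\sum_Z\max(g_Z-1,0)\,V_Z$.

**Lemma 4.3.** *$V$ extends to a Lipschitz field on $K_\Gamma$, strictly inward along $t_k=0$ and tangent to $u_e=0$. Its restriction to $K_{\Gamma/D}$ is the field of $\Gamma/D$.*

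*Proof.* For $e\in L_k$ we have $V_Z\log s_k=u(Z\cap L_k)$ and $V_Z\log u_e=\mathbf 1_Z(e)-u(Z\cap L_k)$. So $V_Z$ is analytic and tangent to all faces, and $V_{Z_k}=t_k\partial/\partial t_k$.

Suppose $Z$ is not one of the $Z_k$, and let $k$ be its least level. Near $\omega$ the minimum defining $g_Z$ is attained among the $Y\subset Z_k$. So $g_Z$ is a minimum of analytic functions, hence Lipschitz. For $Z=Z_k$ it is attained among the $Y\subset Z_{k-1}$, and $g_Z=c_k/t_k$ with $c_k$ positive and Lipschitz. This term contributes $(c_k-t_k)\partial/\partial t_k$, which proves the first claim.

If $w$ vanishes on $D$, then $g_Z>1$ forces $Z$ to be the largest semistable lift of $Z\setminus D$. For that lift $g_Z=g_{Z\setminus D}$, which proves the second. ∎

## 5. Cellular Decompositions

### 5.1. Flat and Hyperbolic Tiles

The maps of [Z] attach a flat half-infinite cylinder to each boundary cycle of each component.

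**Example 5.1.** Take a path with labeled vertices $a,b,c,d$, edge lengths $t,t,1-2t$, and its one cusp labeled $\infty$. The function $\cos\pi\zeta$ on the cylinder $\{\operatorname{Im}\zeta\ge0\}/2\mathbb Z$ uniformizes the flat surface. It places $a,b,c$ at $1,\cos\pi t,\cos2\pi t$, so
$$\frac{b-a}{c-a}\longrightarrow\frac14\qquad(t\to0).$$
The limit in $\underline{\mathcal M}^{comb}$ has $Z_1=\{ab,bc\}$. Its component of order one is the path $a,b,c$ with equal edges, whose flat surface has $(b-a)/(c-a)=1/2$. This cross-ratio of $a,b,c,\infty$ is continuous on $\overline{\mathcal M}_{0,5}$. Hence neither map of [Z] is continuous, for any topology on the decorated spaces in which the projection to $\overline{\mathcal M}$ is continuous.

Changing the boundary values cannot repair the map on $\overline{\mathcal M}^{comb}$. The path $d,a,b,c$ with lengths $1-2t,t,t$ has the same limit there, but its cross-ratio tends to $3/4$. The reason is that a shrinking subgraph is surrounded by half-planes, as in [Gu], rather than by a cylinder.

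We therefore turn to hyperbolic geometry. Given $X\in\mathcal M$ and a nonzero $\lambda\in\mathbb R_{\ge0}^P$, draw horocycles of lengths $2\lambda(p)$. The **spine** consists of the points having more than one geodesic of least signed length to the horocycles. The cusps with $\lambda(p)=0$ are added as labeled vertices. Each edge is measured by its projection to the horocycles.

**Theorem 5.2** ([BE], [P1], [P2]; see [Mo, §4.2]). *Taking the spine is a homeomorphism, equivariant under the mapping class group, from marked pairs $(X,\lambda)$ to marked $P$-labeled metric ribbon graphs. The boundary cycle at $p$ has length $2\lambda(p)$.*

Let $\Psi$ be the inverse. Apply it to each component of a semistable graph, and send a semistable circle of length $W$ to a semistable sphere with decorations $W/2$. The conditions of §4.2 become those of Definition 3.1, so we obtain a bijection $\overline\Psi:\overline{\mathcal M}^{comb}\to\overline{\mathcal M}^{dec}$.

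Cut $X$ along its spine and along the shortest geodesics from the vertices to the decorated cusps. An edge $e$ with half-edges $h,\bar h$ borders two mirror-image **tiles**. In the upper half-plane, with the horocycle at height one, they are
$$T_h=\{|z|\ge R_e,\ -x_h\le\operatorname{Re}z\le x_{\bar h}\}$$
and $T_{\bar h}$, where
$$x_h+x_{\bar h}=w_e.\tag{2}$$
We call $(x,R)$ the **shape** of the metric graph, and also write $R_h$ for $R_e$.

An unlabeled vertex has the same height $y>0$ in all its tiles. For its half-edges, $x_h+iy=R_he^{i\alpha_h}$ with $\sum\alpha_h=\pi$. If it is trivalent with half-edges $a,b,c$, this gives $y^2=x_ax_b+x_bx_c+x_cx_a$. Hence
$$(x_a+x_b)(x_a+x_c)=R_a^2,\qquad x_a+x_b>0,\tag{3}$$
and likewise for each permutation of $a,b,c$.

At a labeled vertex or vertex-node $n$ we have $y=0$ and $x_h=R_h$. Placing $n$ at $0$ and applying $-1/z$ turns the two spikes along $h$ into strips of width $1/(2R_h)$. Therefore
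$$\kappa(n)=\sum_{h\text{ at }n}1/R_h.\tag{4}$$

**Lemma 5.3.** *Take a connected graph with valences at most three, other than a circle. Impose (2) on edges, (3) at trivalent vertices, $x_a+x_b=0$ and $R_a=R_b$ at bivalent vertices, and $x_a=R_a$ at univalent vertices. For given $w$ there is at most one solution with $R>0$, and the Jacobian in $(x,R)$ is invertible there.*

*Proof.* Bivalent vertices are eliminated by adding the adjacent equations (2). Equation (3) is equivalent to $x_a+x_b=R_aR_b/R_c$, so the vertex equations solve for $x$ in terms of $R$. Then (2) reads $\partial F/\partial\log R_e=w_e$, where
$$F=\sum_{\text{trivalent}}\frac12\Big(\frac{R_aR_b}{R_c}+\frac{R_bR_c}{R_a}+\frac{R_cR_a}{R_b}\Big)+\sum_{\text{univalent}}R_a .$$
This is a positive sum of exponentials of linear forms in $\log R$, and the forms span the dual space. So its Hessian is positive definite. ∎

### 5.2. Degeneration

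Let $\Gamma$ be trivalent without labeled vertices, and fix $\omega\in K_\Gamma$ with its chart $(t,u)$. A **vanishing circle** is a circle of edges of one level $k$ that is either

- (A) a component of $Z_k$, or
- (B) a boundary circle on which $l_k=0$.

These become the semistable circles and the labeled vertices of $G(\omega)$, respectively. They are disjoint, by the maximality of each $Z_{k+1}$.

At every vertex the greatest level occurs at least twice. Call a vertex **passing** if it lies on a vanishing circle or its levels are not all equal. Number its half-edges so that $1$ and $2$ have the greatest level, and lie on the circle if there is one. Call $3$ the **side** half-edge.

Detach every side half-edge, giving it a **free end**. Then $\Gamma$ falls into the vanishing circles and other components, called **pieces**. Each piece has a single level and is not a circle. The pieces of level $k$ yield $G_k$, apart from its semistable circles, as follows. Join the free ends coming from the same boundary cycle of $Z_{k+1}$ or the same circle of type B and level $k$. Then collapse the edges with $l_k=0$ and erase the ordinary bivalent vertices.

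In a piece, the edges with $l_k=0$ form trees with at most one free end each. Indeed, a cycle of such edges would be semistable. So would a path joining two free ends, together with $Z_{k+1}$ and the circles of type B that it touches. Both contradict the maximality of $Z_{k+1}$.

For an edge $e$ of level $k$, put $j=k$, unless $e$ lies on a vanishing circle. In that case let $j$ be the greatest level of a side half-edge of the circle. Rescale the shape of $(\Gamma,w)$ by
$$x_h=s_k\xi_h,\qquad R_e^2=s_ks_jq_e .$$
At a passing vertex, let $k,j$ be the indices of the half-edges $1,2$, and let $i$ be the level of $3$. Then $\eta=s_k/s_i$ and $\delta=s_j/s_i$ are monomials in $t$, possibly equal to $1$.

**Lemma 5.4.** *The functions $\xi,q$ extend analytically to a neighborhood of $\omega$. At $\omega$:*

1. *On the edges of positive length in the pieces, $(\xi,\sqrt q)$ is the shape of $G(\omega)$, with its tiles cut at the erased vertices.*
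2. *Every side half-edge has $\xi_3=\sqrt{q_3}>0$. For a vertex-node, $\kappa(n)=\sum1/\xi_3$, summed over the free ends that form $n$.*
3. *At a passing vertex $\xi_1+\xi_2=0$, except on circles of type A. There $\xi_1+\xi_2=\delta q/\xi_3$, with $q$ constant along the circle.*

*Proof.* Equation (2) becomes $\xi_h+\xi_{\bar h}=u_e$. Equation (3) keeps its form at nonpassing vertices. At a passing vertex it becomes
$$q_3=(\xi_3+\eta\xi_1)(\xi_3+\eta\xi_2),\tag{5}$$
$$(\xi_1+\xi_2)(\xi_3+\eta\xi_1)=\delta q_1,\tag{6}$$
$$q_1(\xi_3+\eta\xi_2)=q_2(\xi_3+\eta\xi_1).\tag{7}$$
Orient each vanishing circle, with $1$ incoming and $2$ outgoing. Replace one of its equations (7) by the following sum over its vertices:
$$\frac1\theta\sum\log\frac{\xi_3+\theta\delta\xi_1}{\xi_3+\theta\delta\xi_2}=0,\qquad\theta=s_k/s_j.\tag{8}$$
This is analytic even at $\theta=0$. Together with the remaining equations (7), it implies the one removed. We apply the implicit function theorem to the resulting system.

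*A solution on the pieces.* At $\omega$ we have $\eta=\delta=0$ off the vanishing circles. There (5)–(7) are the conditions of Lemma 5.3 for a free end and a bivalent vertex. Define $\xi$ and $R=\sqrt q$ on the edges of positive length by statement (1). It remains to treat each tree of edges of length zero.

If the tree has no free end, it collapses to a point of height $y>0$. For a half-edge $h$ in it, let $\alpha_h\in(0,\pi)$ be the sum of the angles of the half-edges attached to the tree beyond $h$. Put $\xi_h+iy=R_he^{i\alpha_h}$. The angles sum to $\pi$ at each vertex and on each edge of the tree, so the equations hold.

If the tree has a free end, take that as its root. For an edge $e$ in it, let $1/R_e$ be the sum of $1/R_a$ over the half-edges attached beyond $e$. Put $\xi=R_e$ at the end nearer the root and $\xi=-R_e$ at the other. At a trivalent vertex $\xi_a\xi_b+\xi_b\xi_c+\xi_c\xi_a=0$ and the pairwise sums are positive, so (3) holds. The other conditions are immediate, and (4) gives statement (2).

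*A solution on the circles.* The numbers $\xi_3>0$ are now known. On a vanishing circle consider the linear system
$$q_e=q,\qquad \xi_1+\xi_2=\frac{\delta q}{\xi_3},\qquad \xi_h+\xi_{\bar h}=l_k(e),\qquad \sum\frac{\delta(\xi_1-\xi_2)}{\xi_3}=0.\tag{9}$$
Here each $\delta$ is $0$ or $1$, and at least one is $1$. Summing the two middle families determines $q$. They then determine $\xi$ up to a simultaneous change $(\xi_1,\xi_2)\mapsto(\xi_1+c,\xi_2-c)$, and the last equation fixes $c$. So (9) is nonsingular. In type A we have $\theta=\eta=0$, and in type B the solution is zero. In both cases we have solved (5)–(8), and statement (3) holds.

*The Jacobian.* Order the unknowns as follows: circles of type B, pieces, circles of type A. Count each equation (5) with the piece containing its side half-edge. The linearized equations of a circle of type B involve only its own unknowns, because its solution is zero. The unknowns of a circle of type A enter no other linearized equation, because $\eta=0$ there. So the Jacobian is block triangular. Its diagonal blocks are those of (9) and of Lemma 5.3, and these are invertible.

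We obtain an analytic solution near $\omega$. Suppose $t,u>0$. On a vanishing circle, (6) and (7) give all the $q_e$ and $\xi_1+\xi_2$ a common sign. It is positive because $\sum(\xi_1+\xi_2)=\sum u_e$. The other inequalities in (3) follow from continuity and (6). By the uniqueness in Lemma 5.3, this solution is the rescaled shape of $(\Gamma,w)$. ∎

**Proposition 5.5.** *If points $w_\nu$ with $t>0$ converge to $\omega$, then $\Psi(w_\nu)$ tends to $\overline\Psi(G(\omega))$. Moreover, for each pinched curve $\gamma$ there are indices $i<k$ and a positive analytic function $f$ near $\omega$ such that*
$$2\cosh(\ell_\gamma/2)-2=t_{i+1}\cdots t_k\,f(t,u).\tag{10}$$

*Proof.* Since $\Psi$ is continuous, we may assume $u>0$. Thicken the $Z_k$ to nested subsurfaces. The curves to be pinched are their nonperipheral boundary curves. The stable components of order $k$ correspond to the components, other than annuli, of the $k$-th subsurface minus the next.

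*Holonomy.* Use the coordinate $z/s_k$ on every tile. Crossing an edge $e$ is the map $z\mapsto-(R_e/s_k)^2/z$. Turning a corner $(a,b)$ of $\Gamma$ is the translation $U((x_a+x_b)/s_k)$, where $U(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$.

A path along a boundary cycle of $Z_k$ also meets corners $(1,2)$ that are **entered** by a side half-edge of some level $i<k$. There it turns, crosses the side edge and turns again. By (3) and Lemma 5.4, the product of these three moves is
$$\frac1{R_3}\begin{pmatrix}x_3+x_1&0\\ s_k&x_3+x_2\end{pmatrix}=I+\frac{s_k}{s_i}N,\tag{11}$$
where $N$ is analytic and $N_{21}=1/\xi_3$ at $\omega$.

*The components.* A loop in a stable component of order $k$ is a succession of edge crossings and corners $(a,b)$ among the tiles of Lemma 5.4(1). The corresponding loop in $\Psi(w_\nu)$ crosses the same edges, and these matrices converge to the right limits.

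In place of a corner, it follows the boundary of $Z_k$ from $a$ to $b$ along edges with $l_k=0$. The factors (11) tend to $I$. By (2), the translations add up to
$$\frac1{s_k}\Big(x_a+x_b+\sum w_e-\sum_{\text{entered}}(x_1+x_2)\Big),$$
which tends to $\xi_a+\xi_b$ by Lemma 5.4(3). So the holonomy converges to that of the component.

*The pinched curves.* Let $\gamma$ be the boundary cycle of a cusp-node $n^+$ of order $k$. Its $l_k$-length is $W=2\lambda(n^+)$. Let $n$ be the associated vertex-node. Its order $i$ is the greatest level entering $\gamma$. If $\gamma$ is a circle of type A, there is a second vertex-node $n'$ on its other side, and we choose sides so that $i\le j=\operatorname{ord}n'$.

Let $H$ be the sum of the translations at the corners of $\gamma$ that are not entered. Expand the trace of the holonomy in the factors (11). The constant term is $2$. A factor of level $i'$ contributes the linear term
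$$\frac{s_k}{s_{i'}}\operatorname{tr}(NU(H))=\frac{s_k}{s_{i'}}\big(\operatorname{tr}N+HN_{21}\big).$$
Here $\operatorname{tr}N=0$ at $\omega$, since (11) has determinant one. All other terms are divisible by $(s_k/s_i)^2$. By Lemma 5.4(2) we obtain (10), with $f(\omega)=H\kappa(n)$.

Lemma 5.4(3) evaluates $H$ at $\omega$. If $\gamma$ is not of type A, then $H=W$. If it is, then
$$H=\frac{W\kappa(n')}{\kappa(n')+\delta\kappa(n)},$$
where $\delta=1$ if $i=j$ and $\delta=0$ otherwise. In both cases $f(\omega)>0$. The left side of (10) is asymptotic to $\ell_\gamma^2/4$, and substituting for $H$ gives (1).

*The labels.* For $p\in P$, take the greatest $k$ such that the boundary cycle of $p$ lies in $Z_k$. Then $k=\operatorname{ord}p$, and the length of that cycle divided by $s_k$ tends to its $l_k$-length, which is $2\lambda(p)$. ∎

### 5.3. The Homeomorphisms

**Theorem 5.6.** *There is a unique compact metrizable topology on $\overline{\mathcal M}^{dec}$ in which $\mathcal M\times\Delta_P$ is dense and its sequences converge as in Definition 3.2. For this topology $\overline\Psi$ is a homeomorphism. The projection to $\overline{\mathcal M}\times\Delta_P$, which keeps the stabilization and the decorations of order zero, is continuous.*

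*Proof.* Let $G_\nu\in\mathcal M^{comb}$ and $G\in\overline{\mathcal M}^{comb}$. We claim that $G_\nu\to G$ if and only if $\Psi(G_\nu)$ tends to $\overline\Psi(G)$.

Suppose $G_\nu\to G$. Every subsequence has a further subsequence that lifts to a convergent sequence in one trivalent $K_\Gamma$. By Lemma 4.2 its limit lies over $G$, so by Proposition 5.5 its image tends to $\overline\Psi(G)$. Definition 3.2 asks only that certain errors go to zero for suitable markings and scales, chosen term by term. Hence the whole sequence tends to $\overline\Psi(G)$.

Conversely, suppose $\Psi(G_\nu)$ tends to $\overline\Psi(G)$. By the first part and Lemma 3.3, the only accumulation point of $G_\nu$ is $G$. Compactness gives $G_\nu\to G$.

The topology transported by the bijection $\overline\Psi$ therefore has the required properties. A map between metrizable spaces is continuous if it preserves the limits of sequences from a dense subset. This gives both the uniqueness of the topology and the continuity of the projection. ∎

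**Theorem 5.7.** *There are homeomorphisms $\underline{\mathcal M}^{comb}\cong\underline{\mathcal M}\times\Delta_P\cong\underline{\mathcal M}^{dec}$. The first carries singular graphs onto singular surfaces, and can be made to agree with $\Psi$ on any given compact subset of $\mathcal M^{comb}$.*

*Proof.* On a trivalent $K_\Gamma$, let $\rho$ be the systole of the associated stable curve. It is continuous by Theorem 5.6, and it vanishes exactly where some $t_k$ does. Near such a point, $\rho$ is the least of the lengths of the pinched curves. For each of them, (10) and Lemma 4.3 give
$$V\log\big(2\cosh(\ell_\gamma/2)-2\big)=\sum_{r=i+1}^k\frac{Vt_r}{t_r}+O(1)>0$$
when $t>0$ is small. So $\rho$ strictly increases along trajectories near its zero set.

Apply Lemma 2.1 to all these cells with one $\epsilon$. By Lemma 4.3, the resulting maps preserve the set $\{e:u_e=0\}$, agree on common faces and commute with isomorphisms. Followed by $\Psi$, they define a continuous bijection
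$$\underline{\mathcal M}^{comb}\longrightarrow\mathcal M^{\ge\epsilon}\times\Delta_P .$$
The source is compact and the target is Hausdorff, so this is a homeomorphism. It equals $\Psi$ where $\rho\ge2\epsilon$, and it carries the singular graphs onto the level $\epsilon$. Corollary 2.2(1) now gives the first homeomorphism, and Corollary 2.2(2) gives the second. ∎

**Remark 5.8.** The field $V$ does not depend on the names of the labels, and the choices in Corollary 2.2 can be averaged over the symmetric group $\mathfrak S_P$. Both theorems therefore descend to the quotients by $\mathfrak S_P$.
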